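\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\sHom}{\mathscr H\!om}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sT}{\mathscr T}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[The generalized Lipman--Zariski problem via Stokes' theorem]{The generalized Lipman--Zariski problem \\ via Stokes' theorem}
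\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graf proved that a normal $n$-dimensional singularity with free sheaf of reflexive $(n-1)$-forms is a Veronese cone, provided that it is log canonical, or smooth in codimension two, or that the Lipman--Zariski conjecture holds in dimension $n$. We give a short proof of this theorem, including the two cases of the Lipman--Zariski conjecture on which it depends. Integration by parts replaces the extension theorems for differential forms, and no Hodge theory, vanishing theorem or functorial resolution is needed.

One further lemma extends the result to $p$-forms for all $1 \le p \le n-1$. The smoothness criteria of Graf for hypersurfaces and of Miller--Vassiliadou for complete intersections follow at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Lipman--Zariski conjecture~\cite{Lip65} predicts that a complex singularity with free tangent sheaf is smooth. Graf~\cite{Gra15} asked what happens if one assumes instead that the sheaf $\Omega_X^{[p]}$ of reflexive $p$-forms is free. His main theorem treats $p = \dim X - 1$. Its proof has three parts: passage to the index one cover, smoothness of that cover, and a count of generators on cyclic quotient singularities. The depth lies in the second part, which quotes the following result.

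\begin{thm}[Two cases of the Lipman--Zariski conjecture] \label{thm:LZ}
Let $Y$ be a normal complex space with locally free tangent sheaf. If $Y$ is log canonical, or if $Y_\sg$ has codimension at least three, then $Y$ is smooth.
\end{thm}

The codimension three case is due to van Straten--Steenbrink~\cite{SvS85} for isolated singularities and to Flenner~\cite{Fle88} in general. Both use Hodge theory to extend $1$-forms to a resolution. A simpler route~\cite{Gra21} first extends them with logarithmic poles and then removes the poles by~\cite[Thm.~3.1]{GK14}. The log canonical case is due to Druel~\cite{Dru14} and Graf--Kov\'acs~\cite{GK14}. The latter start from the extension theorem of~\cite{GKKP11}. Druel's proof and its simplification by Heuver~\cite{Heu15} invoke Flenner's theorem to reduce to surfaces. All these proofs also need a resolution to which vector fields lift.

The purpose of this paper is to prove Graf's theorem, together with Theorem~\ref{thm:LZ}, without these tools.

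\subsection{Main results}

The case $p = n-1$ of the next statement is~\cite[Thm.~1.6]{Gra15}. The range $2 \le p \le n-2$ is the first open problem of~\cite[Sec.~1.4]{Gra15}.

\begin{thm}[Singularities with free reflexive $p$-forms] \label{thm:main}
Consider a normal singularity $(x \in X)$ of dimension $n$ and an integer $1 \le p \le n-1$. Suppose that at least one of these conditions is satisfied:
\begin{enumerate}
\item\label{itm:conj} The Lipman--Zariski conjecture is true for $n$-dimensional singularities.
\item\label{itm:lc} There is an $\R$-divisor $\Delta$ making $(X,\Delta)$ a log canonical pair.
\item\label{itm:codim} The set $X_\sg$ has codimension at least three.
\end{enumerate}
Then $\Omega_X^{[p]}$ is free if and only if $(x \in X)$ is the vertex of the cone over the $r$-th Veronese embedding of $\P^{n-1}$ for a divisor $r$ of $p$.

These cones are terminal and smooth away from the vertex. Thus for given $n$, only finitely many log canonical singularities have free $\Omega_X^{[p]}$, and each of them is isolated and terminal.
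\end{thm}

Having all values of $p$ available, we recover the hypersurface theorem~\cite[Thm.~1.8]{Gra15} and its extension by Miller and Vassiliadou~\cite{MV19}. The description of torsion and cotorsion by Koszul complexes, on which both earlier proofs rest, is not needed.

\begin{cor}[Hypersurfaces and complete intersections] \label{cor:ci}
An $n$-dimensional complete intersection singularity that is smooth in codimension two and has free $\Omega_X^{[p]}$ for some $1 \le p \le n-1$ is smooth.
\end{cor}

\begin{rem}
The preprint~\cite{OAI26} announces a singular normal surface with free tangent sheaf. By taking products, this would make condition~\eqref{itm:conj} vacuous. Nothing below depends on that preprint.
\end{rem}

\subsection{Outline of proofs}

For Theorem~\ref{thm:LZ}, take a slice transversal to $Y_\sg$, say of dimension $d$, and let $u$ be essentially the logarithm of the distance to the singular point. To a holomorphic $1$-form $\alpha$ on the punctured slice we attach the integral
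\[ I(\alpha) = \int i\alpha \wedge \bar\alpha \wedge (\ddb u)^{d-1}. \]
Vector fields are tangent to $Y_\sg$, so $\del u$ has bounded coefficients in a basis $\alpha_1, \dots, \alpha_n$ of $\Omega_Y^{[1]}$. This forces some $I(\alpha_j)$ to diverge. But Stokes' theorem shows that all $I(\alpha_j)$ converge if $d \ge 3$, or if $d = 2$ and $Y$ is log canonical. A resolution appears only when we spell out the definition of ``log canonical''.

For Theorem~\ref{thm:main}, we show that $\Omega_X^{[1]} \cong \sL^{\oplus n}$ with $\sL$ of rank one. For $p = n-1$ this is just the wedge pairing. On the cyclic cover defined by $\sL$, the $1$-forms then have a basis on which the Galois group acts by a single character. So the cover is smooth and the group acts by scalars, with no generators to count. The proof of Graf's theorem is complete at the end of Section~\ref{sec:n-1}.

Several ideas are borrowed. The reduction to Theorem~\ref{thm:LZ} by a cyclic cover is Graf's. Splittings $\Omega_X^{[1]} \cong \sL^{\oplus n}$ and the resulting cyclic quotient structure were studied for klt spaces by Greb--Kebekus--Peternell~\cite{GKP21}. Playing vector fields against their dual $1$-forms goes back to~\cite[(1.6)]{SvS85}. Lemma~\ref{lem:three} is an estimate of Chern--Levine--Nirenberg type~\cite{CLN69}, of a kind familiar from Lelong numbers of plurisubharmonic currents, cf.~\cite{Sko82}. The last step of Lemma~\ref{lem:two} adapts a standard argument about volume forms with a bounded primitive, cf.~\cite{Gro91}. We have not found such estimates applied to the Lipman--Zariski problem before. Note that we prove only the smoothness criterion, not the stronger extension theorems quoted above.

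\section{Preparations}

\subsection{Global conventions}

Singularities are germs of complex spaces, and we shrink their representatives freely. We write $X_\sm$ and $X_\sg$ for the smooth and the singular locus. The boundary $\Delta$ of a pair is effective, as usual. Discrepancies are as in~\cite[Sec.~2.3]{KM98}.

On a normal space, holomorphic functions and sections of reflexive sheaves extend across analytic sets of codimension at least two. In particular, $\Omega_X^{[p]}$ is the direct image of $\Omega^p_{X_\sm}$, and $\Omega_X^{[1]}$ and $\sT_X$ are dual to each other. We write $\sL^{[m]}$ for the double dual of $\sL^{\otimes m}$, and $\omega_X = \Omega_X^{[n]}$.

\subsection{Local analytic geometry} \label{sec:local}

We use two classical facts.

First, a holomorphic vector field on a complex space generates a local flow by biholomorphisms~\cite[Satz~3]{Kau65}. The flow preserves the singular locus. Hence if a function $f$ vanishes on the singular locus, so does its derivative $\xi(f)$ along any vector field $\xi$.

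Second, let $(0 \in V) \subset \C^N$ be an irreducible germ of dimension $d$. By the local parametrization theorem~\cite[Ch.~II, Thm.~4.19]{Dem12}, there are linear coordinates $z$ and an arbitrarily small representative $V$ such that $q = (z_1, \dots, z_d)$ is a proper, finite branched covering from $V$ onto a ball about $0 \in \C^d$, and $|z| \le C|q|$ on $V$ for some constant $C$.

\subsection{Log canonical singularities} \label{sec:lc}

Let $Y$ be log canonical of dimension $n$, let $\theta$ generate $\omega_Y$, and let $z = (z_1, \dots, z_N)$ be holomorphic functions vanishing on $Y_\sg$. Then for every compact set $K \subset Y$,
\begin{equation} \label{eqn:lc}
\int_{K \cap Y_\sm} |z|^{2\eps} \, i^{n^2} \theta \wedge \bar\theta < \infty \qquad \text{for all } \eps > 0.
\end{equation}
Indeed, take a log resolution that is an isomorphism over $Y_\sm$, and let $t_1 \cdots t_m = 0$ be the preimage of $Y_\sg$ in local coordinates. By definition, $\theta$ has at most simple poles along this divisor, while the $z_l$ vanish on it. So the density in~\eqref{eqn:lc} is $O(|t_1 \cdots t_m|^{2\eps-2})$, which is locally integrable.

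\subsection{Cyclic covers} \label{sec:cyclic}

Let $\sL$ be a reflexive sheaf of rank one on a normal germ $(x \in X)$. Suppose that $\sL^{[r]} \cong \O_X$, with $r \ge 1$ minimal. This isomorphism defines the cyclic cover
\[ \pi\colon Y = \Specan \bigoplus_{j=0}^{r-1} \sL^{[j]} \longrightarrow X, \]
see~\cite[Def.~2.52 and Def.~5.19]{KM98}. The space $Y$ is normal, and $X$ is its quotient by the group $\mu_r$ of $r$-th roots of unity. Over $X_\sm$, the map $\pi$ is an unramified $\mu_r$-covering, and $\pi^*\sL$ has a tautological generator, which is an eigenvector for $\mu_r$.

There is only one point $y \in Y$ over $x$. Indeed, for $0 < j < r$ the sheaf $\sL^{[j]}$ is not free, so the $r$-th power of any of its sections is a function vanishing at $x$. Finally, if $X$ is log canonical, then so is $Y$, since $\pi$ is unramified in codimension one~\cite[Prop.~5.20]{KM98}.

\section{Two estimates for holomorphic $1$-forms} \label{sec:estimates}

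In this section, $M$ is a complex manifold of dimension $d \ge 2$ and $u\colon M \to (-\infty, 0)$ is a smooth, proper, plurisubharmonic function. For a holomorphic $1$-form $\alpha$ on $M$, put
\[ I(\alpha) = \int_{\{u < -1\}} i\alpha \wedge \bar\alpha \wedge (\ddb u)^{d-1} \in [0, \infty]. \]

To estimate this integral, we truncate $u$. Fix a smooth convex function $\chi$ on $\R$ that is constant for $t \le -1$ and satisfies $\chi(t) = t$ for $t \ge 0$. Then $0 \le \chi' \le 1$. For $k \ge 1$, the function
\[ u_k = \chi(u + k) - k \]
is negative and plurisubharmonic. It equals $u$ on $\{u \ge -k\}$ and is constant on $\{u \le -k-1\}$. Let $\rho\colon M \to [0,1]$ be any smooth function of $u$ that is $1$ for $u \ll 0$ and $0$ for $u$ near $0$, and set
\[ I_k = \int_M \rho \, i\alpha \wedge \bar\alpha \wedge (\ddb u_k)^{d-1}. \]
The integrands are nonnegative. By Fatou's lemma and the properness of $u$, we have $I(\alpha) < \infty$ as soon as the $I_k$ are bounded above.

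The derivatives of $\rho$ are supported in a compact set, on which $u_k = u$ for large $k$. When we integrate by parts, the terms containing such a derivative are therefore bounded independently of $k$. We denote them by $O(1)$.

\begin{lem}[Dimension at least three] \label{lem:three}
If $d \ge 3$, then $I(\alpha) < \infty$.
\end{lem}

\begin{proof}
As $d \ge 3$, the form $u_k (\ddb u_k)^{d-2}$ vanishes on $\{u \le -k-1\}$. Its support thus meets that of $\rho$ in a compact set, and we may integrate by parts twice. Since $\alpha$ is holomorphic, $\ddb(i\alpha \wedge \bar\alpha) = \d\alpha \wedge \d\bar\alpha$. We get
\begin{align*}
I_k &= \int_M u_k \, \ddb(\rho \, i\alpha \wedge \bar\alpha) \wedge (\ddb u_k)^{d-2} \\
    &= \int_M \rho \, u_k \, \d\alpha \wedge \d\bar\alpha \wedge (\ddb u_k)^{d-2} + O(1).
\end{align*}
The form $\d\alpha \wedge \d\bar\alpha \wedge (\ddb u_k)^{d-2}$ is nonnegative, because $\d\alpha$ has type $(2,0)$ and $u_k$ is plurisubharmonic. As $u_k < 0$, the last integral is at most zero.
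\end{proof}

\begin{lem}[Dimension two] \label{lem:two}
Let $d = 2$, and let $\sigma$ be a holomorphic $2$-form on $M$ such that $\nu = \sigma \wedge \bar\sigma$ satisfies $\int_M e^{\eps u} \nu < \infty$ for all $\eps > 0$. Assume that
\[ \del u \wedge \alpha = g\sigma \quad \text{and} \quad \d\alpha = h\sigma, \]
where $g$ is bounded and $h = h_0 + O(e^{u/2})$ for a constant $h_0$. Then $I(\alpha) < \infty$.
\end{lem}

\begin{proof}
Stokes' theorem for the compactly supported form $\rho \, \del u_k \wedge \alpha \wedge \bar\alpha$ gives
\[ I_k = -\int_M \rho \, \del u_k \wedge \alpha \wedge \d\bar\alpha + O(1)
       = -\int_M \rho \, \chi'(u+k) \, g \bar h \, \nu + O(1). \]
So it suffices to show that $\int_M \rho |h| \, \nu < \infty$. If $h_0 = 0$, this follows from the hypothesis with $\eps = 1/2$.

If $h_0 \ne 0$, choose $\rho$ with support in $\{|h| \ge |h_0|/2\}$. Apply Stokes' theorem to the compactly supported form $\rho \, e^{\eps u} \chi'(u+k) \, \alpha \wedge \d\bar\alpha$ and let $k \to \infty$. The functions $\chi'(u+k)$ and $\chi''(u+k)$ are uniformly bounded and tend pointwise to $1$ and $0$. Since $g$ and $h$ are bounded and $e^{\eps u}\nu$ is integrable, dominated convergence yields
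\[ \int_M \rho \, e^{\eps u} \big( |h|^2 + \eps g \bar h \big) \, \nu
   = -\int_M e^{\eps u} \, \del\rho \wedge \alpha \wedge \d\bar\alpha. \]
The right-hand side is bounded independently of $\eps$. For small $\eps$, the real part of $|h|^2 + \eps g\bar h$ is at least $|h_0| |h|/4$ on the support of $\rho$. Letting $\eps \to 0$, we obtain $\int_M \rho |h| \, \nu < \infty$ by monotone convergence.
\end{proof}

\section{Spaces with free tangent sheaf}

In this section we prove Theorem~\ref{thm:LZ}. Suppose that $Y_\sg \ne \emptyset$, and work near a smooth point of the reduced space $Y_\sg$. There we can embed $Y$ in an open subset of $\C^N \times \C^s$, with coordinates $(z, w)$, so that $Y_\sg$ is the linear subspace $\{z = 0\}$. Put $n = \dim Y$ and $d = n - s$. By normality and the hypotheses, either $d \ge 3$, or $d = 2$ and $Y$ is log canonical.

Let $\xi_1, \dots, \xi_n$ be a basis of $\sT_Y$. Let $\alpha_1, \dots, \alpha_n$ be the dual $1$-forms on $Y_\sm$, and put $\theta = \alpha_1 \wedge \dots \wedge \alpha_n$. By Section~\ref{sec:local}, the holomorphic functions $\xi_j(z_l)$ vanish on $\{z = 0\}$. After shrinking $Y$, we therefore have
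\begin{equation} \label{eqn:tangent}
\d z_l = \sum_{j=1}^n \xi_j(z_l) \, \alpha_j \qquad \text{with} \qquad \xi_j(z_l) = O(|z|).
\end{equation}

\subsection{Choice of a slice}

By Sard's theorem, almost every $c \in \C^s$ is a regular value of $w|_{Y_\sm}$. For such $c$, the manifold $Y_\sm \cap \{w = c\}$ carries the $d$-form $\sigma = \theta / (\d w_1 \wedge \dots \wedge \d w_s)$. If $d = 2$, shrink $Y$ to a relatively compact subset. Then \eqref{eqn:lc} and Fubini's theorem, applied for $\eps = 1, \frac12, \frac13, \dots$, show that almost every $c$ also satisfies
\begin{equation} \label{eqn:slice}
\int_{Y_\sm \cap \{w = c\}} |z|^{2\eps} \, \sigma \wedge \bar\sigma < \infty \qquad \text{for all } \eps > 0.
\end{equation}
Fix a regular value $c$ with $(0, c) \in Y$, satisfying~\eqref{eqn:slice} if $d = 2$. (If $s = 0$, the slice is $Y$ itself and $\sigma = \theta$.)

View $Y \cap \{w = c\}$ as an analytic set in $\C^N$. It has dimension at least $d$ at $0$ and is a $d$-dimensional manifold elsewhere. Let $V$ be an irreducible component of its germ at $0$, and choose $q = (z_1, \dots, z_d)$ as in Section~\ref{sec:local}, with $V$ relatively compact in $Y$. After rescaling, $q$ maps $V$ onto the unit ball. Then
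\[ M = V \setminus \{0\} \quad \text{and} \quad u = \log |q|^2 \]
are as in Section~\ref{sec:estimates}, and $|z| = O(|q|) = O(e^{u/2})$ on $M$. From~\eqref{eqn:tangent} we obtain on $M$
\begin{equation} \label{eqn:bounded}
\del u = \sum_{j=1}^n g_j \alpha_j, \qquad \text{where } g_j = \sum_{l=1}^d \frac{\bar z_l \, \xi_j(z_l)}{|q|^2} \text{ is bounded.}
\end{equation}

\subsection{All the integrals $I(\alpha_j)$ converge}

If $d \ge 3$, this is Lemma~\ref{lem:three}. Let $d = 2$. For any holomorphic $2$-form $\eta$ on $Y_\sm$, we have $\eta \wedge \d w_1 \wedge \dots \wedge \d w_s = f\theta$, where $f$ is holomorphic on all of $Y$ by normality. Hence on $M$,
\[ \eta = f\sigma \qquad \text{with} \qquad f = f(0,c) + O(e^{u/2}). \]
Taking $\eta = \d\alpha_j$ gives the condition on $h$ in Lemma~\ref{lem:two}. Taking $\eta = \alpha_l \wedge \alpha_j$ for all $l$ and using~\eqref{eqn:bounded} gives the condition on $g$. The integrability condition follows from~\eqref{eqn:slice}, as $e^u \le |z|^2$. So $I(\alpha_j) < \infty$ in this case too.

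\subsection{End of proof}

By~\eqref{eqn:bounded} and the Cauchy--Schwarz inequality, there is a constant $C$ with $i\del u \wedge \bar\del u \le C \sum_j i\alpha_j \wedge \bar\alpha_j$. Therefore
\[ \int_{\{u < -1\}} i\del u \wedge \bar\del u \wedge (\ddb u)^{d-1} \le C \sum_{j=1}^n I(\alpha_j) < \infty. \]
The integrand on the left is the pull-back, under the branched covering $q$, of the form on $\C^d \setminus \{0\}$ given by the same formula. That form is a positive constant times $|q|^{-2d}$ times Lebesgue measure, so it is not integrable near the origin. This contradiction proves Theorem~\ref{thm:LZ}. \qed

\section{Veronese cones and the case of $(n-1)$-forms} \label{sec:n-1}

Let $n \ge 2$, and let $\mu_r$ act on $\C^n$ by scalars. The invariant polynomials are generated by the monomials of degree $r$, so $\C^n/\mu_r$ is the cone over the $r$-th Veronese embedding of $\P^{n-1}$.

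\begin{prp}[Split cotangent sheaves] \label{prp:split}
Let $(x \in X)$ satisfy one of the conditions \eqref{itm:conj}--\eqref{itm:codim} of Theorem~\ref{thm:main}. Assume that there is a reflexive sheaf $\sL$ of rank one with
\begin{equation} \label{eqn:split}
\Omega_X^{[1]} \cong \sL^{\oplus n} \quad \text{and} \quad \sL^{[p]} \cong \O_X.
\end{equation}
Then $(x \in X) \cong (0 \in \C^n/\mu_r)$ for a divisor $r$ of $p$.
\end{prp}

\begin{proof}
The order $r$ of $\sL$ divides $p$. Let $\pi\colon (y \in Y) \to (x \in X)$ be the cover of Section~\ref{sec:cyclic}. Over $X_\sm$ we have $\Omega_Y^1 \cong (\pi^*\sL)^{\oplus n}$, equivariantly. The tautological generator of $\pi^*\sL$ thus gives a frame $\alpha_1, \dots, \alpha_n$ on which $\mu_r$ acts by a single character $\kappa$. By reflexivity, this frame is a basis of $\Omega_Y^{[1]}$, so $\sT_Y$ is free.

It follows that $Y$ is smooth. In case~\eqref{itm:conj} this is the hypothesis. In case~\eqref{itm:lc}, $K_X$ is $\Q$-Cartier because $\omega_X \cong \sL^{[n]}$. So we may drop the effective divisor $\Delta$: the space $X$ is log canonical, hence so is $Y$, and Theorem~\ref{thm:LZ} applies. In case~\eqref{itm:codim} it applies because $Y_\sg \subset \pi^{-1}(X_\sg)$.

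Now the $\alpha_j(y)$ form a basis of the cotangent space at the fixed point $y$, so $\mu_r$ acts on this space through $\kappa$. Take coordinates centered at $y$ and project them to the $\kappa$-eigenspace of $\O_{Y,y}$. This does not change their differentials at $y$, so we obtain coordinates in which $\mu_r$ acts by scalars. The action is faithful, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ divide $p$. The action of $\mu_r$ on $\C^n \setminus \{0\}$ is free and fixes the forms $\d z_{j_1} \wedge \dots \wedge \d z_{j_p}$. So $\C^n/\mu_r$ is smooth away from the vertex, and these forms descend to a basis of its sheaf of reflexive $p$-forms. Blowing up the vertex gives a resolution with exceptional divisor $\P^{n-1}$ and normal bundle $\O(-r)$. By adjunction the discrepancy is $n/r - 1 > 0$, so the cone is terminal.

Conversely, assume that $\Omega_X^{[p]}$ is free. By Proposition~\ref{prp:split}, we only need to establish~\eqref{eqn:split}. If $p = n-1$, the wedge product gives
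\[ \Omega^1_{X_\sm} \cong \sHom\big(\Omega^{n-1}_{X_\sm}, \omega_{X_\sm}\big) \cong \omega_{X_\sm}^{\oplus n}. \]
Taking determinants shows that $\omega_{X_\sm}^{\otimes (n-1)}$ is trivial. Thus~\eqref{eqn:split} holds with $\sL = \omega_X$. For the other values of $p$, it is Lemma~\ref{lem:split} below.
\end{proof}

\section{Forms of arbitrary degree and complete intersections}

\begin{lem}[Splitting from a free exterior power] \label{lem:split}
Let $(x \in X)$ be any normal singularity of dimension $n$. If $\Omega_X^{[p]}$ is free for some $1 \le p \le n-1$, then~\eqref{eqn:split} holds for some reflexive sheaf $\sL$ of rank one.
\end{lem}

\begin{proof}
Put $m = \binom np$ and consider the homomorphism $\bigwedge^p\colon \GL_n(\C) \to \GL_m(\C)$. An element of its kernel preserves every $p$-dimensional subspace of $\C^n$. Since $p < n$, every line is an intersection of such subspaces, so the kernel is the group of scalars $\mu_p$. The image $H$ is a closed reductive subgroup. Hence the coset space $Q = \GL_m(\C)/H$ is an affine variety~\cite[Thm.~1.1 and Amplification~1.3]{MFK94}.

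Fix a basis $\eta$ of $\Omega_X^{[p]}$. Each local frame $e$ of $\Omega^1_{X_\sm}$ determines an invertible holomorphic matrix $A_e$ by $\bigwedge^p e = \eta A_e$. The coset $A_e H$ does not depend on $e$, so we get a holomorphic map $X_\sm \to Q$. Since $X$ is normal and $Q$ is affine, this map extends to $X$. Near $x$, it lifts along the submersion $\GL_m(\C) \to Q$ to a map $A\colon X \to \GL_m(\C)$. After replacing $\eta$ by $\eta A$, all the $A_e$ take values in $H$.

As $\GL_n(\C) \to H$ is a covering, we can now choose, locally on $X_\sm$, frames $e$ with $\bigwedge^p e = \eta$. Any two of them differ by a locally constant scalar in $\mu_p$. These scalars are the transition functions of a line bundle $\sL_0$ on $X_\sm$ with $\Omega^1_{X_\sm} \cong \sL_0^{\oplus n}$ and $\sL_0^{\otimes p}$ trivial. The direct image $\sL$ of $\sL_0$ on $X$ is a direct summand of $\Omega_X^{[1]}$. It is therefore coherent and reflexive, and it satisfies~\eqref{eqn:split}.
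\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
The singularity is normal by Serre's criterion. Suppose that it is not smooth. Then $n \ge 3$, and by Theorem~\ref{thm:main} it is $\C^n/\mu_r$ with $r \ge 2$. Its embedding dimension is $\binom{n+r-1}{r} \ge \binom{n+1}{2} > n+1$, so it is not a hypersurface. Nor is it a complete intersection: the link of an isolated complete intersection singularity of dimension at least three is simply connected~\cite{Ham71}, whereas $S^{2n-1}/\mu_r$ is not.
\end{proof}

\end{document}
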